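\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On non-symmetric cuts in ultraproducts of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golshani and Shelah proved that, for an ultrafilter $D$ on $\kappa$, every pair $(\lambda_1,\lambda_2)$ in the cut spectrum $\mathscr{C}(D)$ is symmetric, provided that $D$ is $\aleph_1$-complete or $\lambda_1+\lambda_2>2^\kappa$. We give one short proof of both cases, and of the stronger statements about arbitrary ultraproducts of linear orders. It rests on an elementary lemma which reduces non-symmetric cuts to ultraproducts of well-orders. We also give a short proof of their combinatorial characterization of $\mathscr{C}(D)$.
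\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an ultrafilter on an infinite cardinal $\kappa$. A \emph{cut} of a linear order is a partition $(A,B)$ of it into non-empty sets with $A<B$. Its \emph{cofinality} is the pair $(\theta_1,\theta_2)$, where $\theta_1$ is the cofinality of $A$ and $\theta_2$ is the coinitiality of $B$. The cut and the pair are \emph{symmetric} if $\theta_1=\theta_2$. We write $(\lambda_1,\lambda_2)\in\mathscr{C}(D)$ if $J^\kappa/D$ has a cut of cofinality $(\lambda_1,\lambda_2)$ for some $(\lambda_1+\lambda_2)^+$-saturated dense linear order $J$ without endpoints.

Pairs below $2^\kappa$ were investigated by Malliaris and Shelah \cite{MS1,MS2,MS3}, and larger pairs by Golshani and Shelah \cite{GS1,GS2}. The paper \cite{GS2} contains two main results. The first describes $\mathscr{C}(D)$ in terms of families of subsets of $\kappa$; its terminology is explained in Section 2.

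\begin{theorem}[Golshani--Shelah]\label{char}
Assume $\lambda_1,\lambda_2$ are infinite regular cardinals, and let $c=\langle\kappa,D,\lambda_1,\lambda_2\rangle$. Then $(\lambda_1,\lambda_2)\in\mathscr{C}(D)$ if and only if some $\bar a\in\mathcal{S}_c$ is not $c$-solvable.
\end{theorem}

The second and harder result concerns non-symmetric pairs. As noted in \cite{GS2}, work of Shelah \cite{Sh} provides regular ultrafilters with many such pairs below $2^\kappa$. On the other hand, \cite[Theorem 2.16]{GS1} excludes the pairs with $\lambda_2^\kappa<\lambda_1$, and hence, under the singular cardinals hypothesis, all non-symmetric pairs with $\lambda_1+\lambda_2>2^\kappa$. The following holds in ZFC.

\begin{theorem}[Golshani--Shelah]\label{main}
Assume $(\lambda_1,\lambda_2)\in\mathscr{C}(D)$.
\begin{enumerate}
\item[(a)] If $D$ is $\aleph_1$-complete, then $\lambda_1=\lambda_2$.
\item[(b)] If $\lambda_1+\lambda_2>2^\kappa$, then $\lambda_1=\lambda_2$.
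\end{enumerate}
\end{theorem}

In \cite{GS2} the two parts are derived from two separately proved theorems, each saying that certain cuts in an arbitrary ultraproduct of linear orders are internal. For (a), one minimizes in an ultraproduct of auxiliary well-orderings and then splits into cases. For (b), one tries to minimize, modulo $D$, the sizes of the factors of an internal set which accumulates at the cut. A minimum need not exist, and that case takes a further stabilization argument.

Our proof treats both parts at once and needs no minimization modulo $D$. We well-order each factor and take the first element of each closed interval. With the right endpoint fixed, these elements form a well-ordered subset of the factor. With the left endpoint fixed, they form a reverse well-ordered subset. If a cut is neither symmetric nor internal, an ultraproduct of sets of one of these two kinds accumulates at it (Lemma \ref{key}). This lemma holds for every ultrafilter, and the theorem follows from it in a few lines.

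The auxiliary well-orderings and the notion of catching a cut come from \cite{GS2}, where Lemma \ref{both} is implicit, as is the deduction of Theorem \ref{main} from a statement about internal cuts. Running minima are familiar from the usual proof of the monotone subsequence theorem. The last step, which handles well-orders, is also known in substance. The Erd\H{o}s--Rado theorem is applied in the same way in \cite[Claim 5.3]{GS2}, the counting argument is a form of \cite[Theorem 2.16]{GS1}, and Golshani \cite[Theorem 2.1]{G} combines the two for ultraproducts of regular cardinals. What is new, to our knowledge, is Lemma \ref{key}. Besides \L o\'s's theorem and basic facts about saturation, we quote only the Erd\H{o}s--Rado theorem.

Section 2 proves Theorem \ref{char}, by a streamlined form of the translation in \cite{GS2}. Section 3 contains the reduction to well-orders, and Section 4 proves Theorem \ref{main}. These last two sections do not depend on Section 2.

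\section{Solvability and the class $\mathscr{C}(D)$}

Given $c$ as in Theorem \ref{char}, fix a linear order $N=N_1+N_2$ such that $N_1$ has cofinality $\lambda_1$ and $N_2$ has coinitiality $\lambda_2$. In \cite{GS2} a particular such order is used, and $\lambda_1,\lambda_2>\kappa$; neither restriction matters here.

\begin{definition}
A \emph{system} on a linear order $P$ is a family $\bar a=\langle a_{s,t}:s,t\in P\rangle$ of subsets of $\kappa$ such that:
\begin{enumerate}
\item $a_{s,s}=\emptyset$, and $a_{t,s}=\kappa\setminus a_{s,t}$ for $s\ne t$;
\item $a_{r,s}\cap a_{s,t}\subseteq a_{r,t}$ and $a_{t,s}\cap a_{s,r}\subseteq a_{t,r}$ for $r<s<t$;
\item $a_{s,t}\in D$ for $s<t$.
\end{enumerate}
The set of systems on $N$ is denoted by $\mathcal{S}_c$. A member of $\mathcal{S}_c$ is \emph{$c$-solvable} if it extends to a system on $N_1+\{s_*\}+N_2$, where $s_*$ is a new point.
\end{definition}

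Write $s<_i t$ for $i\in a_{s,t}$. Clauses (1) and (2) say that each $<_i$ is a tournament without $3$-cycles, that is, a linear order. Adding $s_*$ to this order amounts to choosing the initial segment below $s_*$. So $\bar a\in\mathcal{S}_c$ is $c$-solvable exactly when there are initial segments $E_i$ of $(N,<_i)$, for $i<\kappa$, such that
\begin{equation}\label{sol}
\{i:s\in E_i\}\in D\iff s\in N_1\qquad(s\in N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{char}]
Suppose $\bar a\in\mathcal{S}_c$ is not $c$-solvable. Take an $|N|^+$-saturated dense linear order $J$ without endpoints, and embeddings $e_i:(N,<_i)\to J$. By (3), the elements $x_s=\langle e_i(s):i<\kappa\rangle/D$ increase strictly with $s\in N$. No $h/D$ lies strictly between $\{x_s:s\in N_1\}$ and $\{x_s:s\in N_2\}$, since otherwise the sets $E_i=\{s:e_i(s)<h(i)\}$ would satisfy \eqref{sol}. Thus these two sets determine a cut of cofinality $(\lambda_1,\lambda_2)$.

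Conversely, let a cut $(A,B)$ of $J^\kappa/D$ witness $(\lambda_1,\lambda_2)\in\mathscr{C}(D)$. Choose increasing cofinal sequences $\langle s_\alpha:\alpha<\lambda_1\rangle$ in $N_1$ and $\langle p_\alpha/D:\alpha<\lambda_1\rangle$ in $A$. For $s\in N_1$ put $f_s=p_\alpha$, where $\alpha$ is least with $s\le s_\alpha$. Define $f_s$ for $s\in N_2$ dually, using $B$. Let $s<_i t$ mean that $(f_s(i),s)$ precedes $(f_t(i),t)$ lexicographically in $J\times N$. As $s\mapsto f_s/D$ is weakly increasing, these orders define a member of $\mathcal{S}_c$.

Suppose it is $c$-solvable, with $E_i$ as in \eqref{sol}. Then $f_s(i)\le f_t(i)$ whenever $s\in E_i$ and $t\notin E_i$. There are at most $\lambda_1+\lambda_2$ distinct functions $f_s$, so saturation gives $h(i)\in J$ with $f_s(i)\le h(i)$ for $s\in E_i$ and $h(i)\le f_t(i)$ for $t\notin E_i$. By \eqref{sol}, $A\le h/D\le B$. This is impossible, because $A$ has no last element and $B$ has no first element.
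\end{proof}

\section{Non-symmetric cuts reduce to well-orders}

From now on $\langle I_i:i<\kappa\rangle$ is a sequence of non-empty linear orders, $I=\prod_{i<\kappa}I_i/D$, and $(A,B)$ is a cut of $I$ of cofinality $(\theta_1,\theta_2)$.

\begin{definition}
A set $X\subseteq I$ is \emph{internal} if $X=\prod_{i<\kappa}X_i/D$ for some sets $X_i\subseteq I_i$. The cut $(A,B)$ is \emph{internal} if $A$ is. A set $X$ \emph{catches} the cut if $X\cap A$ is cofinal in $A$ or $X\cap B$ is coinitial in $B$.
\end{definition}

By \L o\'s's theorem, the cut is internal exactly when it is the ultraproduct of cuts in ($D$-almost all of) the factors. Also, a set definable in $I$ from parameters and internal sets is internal. In particular, if the cut is not internal, then $A$ has no last element and $B$ has no first element, so $\theta_1$ and $\theta_2$ are infinite.

\begin{lemma}\label{both}
Assume $(A,B)$ is not internal and is caught by an internal set $X$. Then $X\cap A$ is cofinal in $A$ and $X\cap B$ is coinitial in $B$.
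\end{lemma}

\begin{proof}
By symmetry, we may assume that $X\cap A$ is cofinal in $A$. If some $b\in B$ were strictly below all of $X\cap B$, then
\[
A=\{y\in I:\exists x\in X\ (y\le x\le b)\}
\]
would be internal.
\end{proof}

\begin{lemma}\label{key}
Assume $(A,B)$ is not internal and $\theta_1\ne\theta_2$. Then $(A,B)$ is caught by a set $\prod_{i<\kappa}X_i/D$, where the sets $X_i\subseteq I_i$ are non-empty and are either all well-ordered or all reverse well-ordered by the orders of the $I_i$.
\end{lemma}

\begin{proof}
Reversing all the orders if necessary, assume $\theta_1<\theta_2$. Fix a well-ordering $\prec_i$ of each set $I_i$. For $u\le v$ in $I_i$, let $m_i(u,v)$ be the $\prec_i$-least element of the interval $[u,v]$, and put
\[
L_i(u)=\{m_i(u,v):v\ge u\},\qquad R_i(v)=\{m_i(u,v):u\le v\}.
\]
If $x<y$ are in $R_i(v)$, say $x=m_i(u,v)$, then $y\in[u,v]$ and so $x\prec_i y$. Hence $R_i(v)$ is well-ordered by $<$. Dually, $L_i(u)$ is reverse well-ordered by $<$.

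Taking ultraproducts of these operations, we obtain internal sets $L(a)$ and $R(b)$, for $a,b\in I$, and elements
\[
m(a,b)\in[a,b]\cap L(a)\cap R(b)\qquad(a\le b).
\]
It suffices to show that some $L(a)$ or some $R(b)$ catches the cut.

Suppose no $L(a)$ does. Let $C$ be a cofinal subset of $A$ of size $\theta_1$. For each $a\in C$, the set $L(a)\cap B$ has a strict lower bound in $B$. Since $\theta_1<\theta_2$, a single $b\in B$ is such a bound for all $a\in C$. Now for $a\in C$, the element $m(a,b)$ belongs to $L(a)$ and is at most $b$, so it lies in $A$. It also belongs to $R(b)$ and is at least $a$. Therefore $R(b)\cap A$ is cofinal in $A$.
\end{proof}

\section{Non-symmetric cuts are internal if $D$ is $\aleph_1$-complete or $\theta_1+\theta_2>2^\kappa$}

We obtain Theorem \ref{main} from the next statement. It contains both Theorem 4.3 and Theorem 5.1 of \cite{GS2}; the latter assumes that $\theta_1$ and $\theta_2$ each exceed $2^\kappa$.

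\begin{theorem}\label{internal}
Assume $(A,B)$ is a cut of $\prod_{i<\kappa}I_i/D$ of cofinality $(\theta_1,\theta_2)$, with $\theta_1\ne\theta_2$. If $D$ is $\aleph_1$-complete or $\theta_1+\theta_2>2^\kappa$, then the cut is internal.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{internal}]
Let a cut $(A,B)$ of $J^\kappa/D$ witness $(\lambda_1,\lambda_2)\in\mathscr{C}(D)$. We need only check that it is not internal. Otherwise $A=\prod_{i<\kappa}A_i/D$ for some initial segments $A_i$ of $J$. Choose a set $F\subseteq J^\kappa$ of size $\lambda_1+\lambda_2$ which represents a cofinal subset of $A$ together with a coinitial subset of $B$. By saturation there is $h(i)\in J$ such that, for all $f\in F$, we have $f(i)<h(i)$ if $f(i)\in A_i$, and $h(i)<f(i)$ if $f(i)\notin A_i$. Then $A<h/D<B$, which is absurd.
\end{proof}

We shall use the Erd\H{o}s--Rado theorem \cite{ER}: every colouring of the two-element subsets of $(2^\kappa)^+$ with $\kappa$ colours has a homogeneous set of size $\kappa^+$.

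\begin{proof}[Proof of Theorem \ref{internal}]
Suppose the cut is not internal. We show that $D$ is not $\aleph_1$-complete and that $\theta_1,\theta_2\le2^\kappa$.

Take the sets $X_i$ given by Lemma \ref{key}. Reversing all the orders if necessary, we may assume that they are well-ordered; we make no assumption on which of $\theta_1,\theta_2$ is larger. By Lemma \ref{both}, there are $g_\beta\in\prod_{i<\kappa}X_i$ such that $\langle g_\beta/D:\beta<\theta_2\rangle$ is strictly decreasing and coinitial in $B$.

The sets $\{i:g_{n+1}(i)<g_n(i)\}$, for $n<\omega$, belong to $D$. Their intersection is empty, as each $X_i$ is well-ordered. So $D$ is not $\aleph_1$-complete.

Next, colour each pair $\beta<\gamma<\theta_2$ by some $i<\kappa$ with $g_\gamma(i)<g_\beta(i)$. An infinite homogeneous set of colour $i$ would give an infinite decreasing sequence in $X_i$. So $\theta_2\le2^\kappa$, by the Erd\H{o}s--Rado theorem.

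Finally, the internal set
\[
Y=\prod_{i<\kappa}\{g_\beta(i):\beta<\theta_2\}\big/D
\]
contains every $g_\beta/D$, so it catches the cut. By Lemma \ref{both}, $Y\cap A$ is cofinal in $A$. Hence $\theta_1\le|Y|\le\theta_2^\kappa\le2^\kappa$.
\end{proof}

\end{document}
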